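\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lspec}{\lambda_{\mathrm{spec}}}
\newcommand{\lssm}{\lambda_{\mathrm{SSM}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

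\title{Strong spatial mixing beyond the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gibbs point process with a finite-range, repulsive potential $\phi$ is known to exhibit strong spatial mixing at activities below the spectral threshold $\lspec$ of $\phi$. Let $\lssm$ be the true threshold for strong spatial mixing and $C_\phi$ the temperedness constant.
\begin{enumerate}
\item We prove that $\lssm>\lspec$ for every such potential with $\lspec<\infty$.
\item For hard spheres in high dimension $d$ we obtain an exponential improvement: $C_\phi\lssm\ge 1.387^{d/2}$, whereas $C_\phi\lspec=(1.359\ldots+o(1))^{d/2}$.
\item We prove the upper bound $C_\phi\lssm\le(2+o(1))^{d/2}$ for hard spheres, so that $\log(C_\phi\lssm)$ is of order $d$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Gibbs point processes describe particles in the continuum that interact through a pair potential. At small activity such a process behaves like a gas, and distant regions are nearly independent. Strong spatial mixing is a robust form of this statement. It implies absence of phase transition, identities for thermodynamic quantities, and efficient sampling algorithms. This paper is about the range of activities in which it holds.

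We start with the model. A \emph{finite-range, repulsive potential} is an even measurable function $\phi:\R^d\to[0,\infty]$ that vanishes outside $B_r$ for some $r>0$. Here $B_r(x)$ is the closed ball of radius $r$ about $x$, and $B_r=B_r(0)$. We write $|S|$ for Lebesgue measure, or for cardinality if $S$ is finite. Put
\[
g=1-e^{-\phi},\qquad C_\phi=\int_{\R^d}g(x)\,dx\,.
\]
An \emph{activity function} is a bounded measurable $\bl:\R^d\to[0,\infty)$ with bounded support. The Gibbs measure $\mu_{\bl}$ is the probability measure on finite configurations $X$ whose density with respect to the Poisson process of intensity $\bl$ is proportional to $\prod_{\{x,y\}\subseteq X}e^{-\phi(x-y)}$.

Michelen and Perkins~\cite{MP} proved strong spatial mixing for activities below $e/\Delta_\phi$, where $\Delta_\phi\le C_\phi$ is their potential-weighted connective constant~\cite{MPcc}. Recently G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS}, building on a spectral gap estimate of Kondratiev, Kuna and Ohlerich~\cite{KKO}, proved it for activities below the \emph{spectral threshold}
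\[
\lspec=\Big(\sup_{\xi\in\R^d}\big(-\widehat g(\xi)\big)\Big)^{-1}\in(0,\infty]\,,\qquad \widehat g(\xi)=\int g(x)e^{-i\xi\cdot x}\,dx\,.
\]
For hard spheres this improved the earlier bounds in every dimension $d\geq2$, and to our knowledge it is the best bound available. Here we:
\begin{enumerate}
\item Show that a finite $\lspec$ is never the true threshold (Theorem~\ref{thmAll}).
\item Improve on $\lspec$ by a factor exponential in $d$ for hard spheres (Theorem~\ref{thmHS}).
\item Show that strong spatial mixing for hard spheres fails at an activity that is larger only by another exponential factor (Theorem~\ref{thmFail}).
\end{enumerate}

\subsection{Strong spatial mixing}

Let $\|\mu-\mu'\|_\Lam$ be the total variation distance between the laws of $X\cap\Lam$ under $\mu$ and $\mu'$, and let $\supp(f)=\{x:f(x)\neq0\}$. We use the definition from~\cite{MP}.

\begin{defn}
The potential $\phi$ exhibits \textbf{strong spatial mixing} with activities bounded by $\lam$ if there are $\alpha,\beta>0$ such that
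\[
\|\mu_{\bl}-\mu_{\bl'}\|_\Lam\le\alpha|\Lam|e^{-\beta\dist(\Lam,\supp(\bl-\bl'))}
\]
for all bounded measurable $\Lam\subset\R^d$ and all activity functions $\bl,\bl'\le\lam$. We write $\lssm$ for the supremum of such $\lam$.
\end{defn}

Our first result holds in every dimension.

\begin{theorem}\label{thmAll}
Let $\phi$ be a finite-range, repulsive potential with $\lspec<\infty$. Then $\lssm>\lspec$.
\end{theorem}

This improves on $\max\{e/\Delta_\phi,\lspec\}$ whenever the second term is the larger one, as it is for hard spheres with $d\ge2$. The gain is not explicit, since one constant in the proof comes from compactness.

\subsection{Results for hard spheres}

In the hard sphere model $g=\one_{B_1}$, so that $C_\phi=|B_1|$. It is shown in~\cite{GJMPPS} that $C_\phi\lspec=(e/2+o(1))^{d/2}$ as $d\to\infty$. Our main result replaces $e/2=1.3591\ldots$ by
\[
b_*=\frac2e\Big(\frac2{\log2}-1\Big)=1.3871\ldots\,.
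\]

\begin{theorem}\label{thmHS}
Let $1<b<b_*$. For all sufficiently large $d$, the hard sphere model exhibits strong spatial mixing with activities bounded by $b^{d/2}/C_\phi$.
\end{theorem}

In the other direction, no argument can take the base beyond $2$.

\begin{theorem}\label{thmFail}
Let $b>2$. For all sufficiently large $d$, the hard sphere model does not exhibit strong spatial mixing with activities bounded by $b^{d/2}/C_\phi$.
\end{theorem}

Thus
\begin{equation}\label{eqWindow}
(b_*-o(1))^{d/2}\le C_\phi\lssm\le(2+o(1))^{d/2}\,.
\end{equation}
We have not been able to determine the exact exponential rate. Theorem~\ref{thmFail} uses a non-constant activity function, and it does not give a phase transition for the homogeneous model.

\subsection{Analytic and algorithmic consequences}

Several published results assume only that a finite-range, repulsive potential exhibits strong spatial mixing. They therefore extend to the activities in Theorems~\ref{thmAll} and~\ref{thmHS}. From~\cite{MP} we get the identities for the pressure and surface pressure, and mixing of block dynamics in $O(N\log N)$ steps on a box of volume $N$. From~\cite{AGPP} we get perfect sampling in near-linear expected time. From~\cite{GJMPPS} we get uniqueness of the infinite-volume Gibbs measure and analyticity of the pressure.

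\subsection{Methods}

We work with the Bochner identity for birth--death dynamics, which was developed in~\cite{KL,BCDP,KKO}. It leads to a quadratic form with three terms: a norm, an interaction term with kernel $g$, and a nonnegative second-order term. The threshold $\lspec$ is what one gets by discarding the third term and bounding the second by the minimum of $\widehat g$. We keep the third term.

For Theorem~\ref{thmAll}, the point is that inserting a particle makes a hole in a test function, and a function cannot be nearly extremal both with and without the hole.

Theorem~\ref{thmHS} has two ingredients. The first is a Hardy inequality (Proposition~\ref{propHardy}). It says that, at the cost of the second-order term, the region available for a new sphere has subexponential degree. It rests on local sparsity, which we prove by rearrangement as in Jenssen, Joos and Perkins~\cite{JJP}. (Sparsity has also been combined with a Bochner identity for graphs of girth five in~\cite{CL}.) The second ingredient (Proposition~\ref{propFourier}) says that $\langle f,g*f\rangle$ can be negative only by an amount that is exponentially smaller than $\langle|f|,g*|f|\rangle$, up to a small multiple of $\|f\|_2^2$. Here we use a constraint on the Fourier transform of a \emph{nonnegative} function (Lemma~\ref{lemHeat}). The computation behind that lemma comes from the study of entropic interpolations by L\'eonard~\cite{Leonard}, Ripani~\cite{Ripani}, and Conforti and Tamanini~\cite{CT}.

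For Theorem~\ref{thmFail} we embed a perturbed lattice Widom--Rowlinson model and run a Peierls argument, as Lebowitz and Gallavotti~\cite{LG} did for the unperturbed model.

\subsection{Open questions}

The main question is to close the gap in~\eqref{eqWindow}.

\begin{question}
Does $(C_\phi\lssm)^{2/d}$ converge for hard spheres, and what is the limit?
\end{question}

Our Hardy inequality holds for all $b<3/2$, so a positive answer to the next question would replace $b_*$ by $3/2$ in Theorem~\ref{thmHS}.

\begin{question}
Does Proposition~\ref{propFourier} hold for all $b<3/2$?
\end{question}

A heuristic computation with functions concentrated near a sphere suggests that the proposition fails for $b>3/2$.

\subsection{Outline}

Section~\ref{secPrelim} states a criterion for strong spatial mixing, whose proof is in Appendix~\ref{secCriterion}. Sections~\ref{secAll}, \ref{secHS} and~\ref{secFail} prove Theorems~\ref{thmAll}, \ref{thmHS} and~\ref{thmFail} respectively.

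\section{Preliminaries}\label{secPrelim}

Fix an activity function $\bl$, and let $\E$ denote expectation over $X\sim\mu_{\bl}$. We write $X+x$ and $X-x$ for adding and removing a point, and $\nabla_xh(X)=h(X+x)-h(X)$. The \emph{conditional intensity} is
\[
m(x)=m(x,X)=\bl(x)\prod_{y\in X}(1-g(x-y))\,.
\]
For $\bz=(z_1,\dots,z_j)$ let $m(\bz,X)=\prod_{i=1}^j m(z_i,X+z_1+\dots+z_{i-1})$. The GNZ equations~\cite{NZ} state that for nonnegative or integrable $\Psi$,
\begin{equation}\label{eqGNZ}
\E\sum_{\substack{z_1,\dots,z_j\in X\\ \text{distinct}}}\Psi(\bz,X-z_1-\dots-z_j)=\E\int m(\bz,X)\Psi(\bz,X)\,d\bz\,.
\end{equation}

A \emph{field} is a bounded measurable real function $F_x(X)$ of a point and a configuration. For fields $F,G$ define
\begin{align*}
(F,G)&=\E\int m(x)F_xG_x\,dx\,,\\
\cD(F,G)&=\E\iint m(x)m(y)(1-g(x-y))\,\nabla_yF_x\,\nabla_yG_x\,dx\,dy\,,\\
\cB(F,G)&=(F,G)+\E\iint m(x)m(y)g(x-y)F_xG_y\,dx\,dy+\cD(F,G)\,.
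\end{align*}
We abbreviate $\|F\|^2=(F,F)$, $\cD(F)=\cD(F,F)$ and $\cB(F)=\cB(F,F)$. The inner product and norm of $L^2(\R^d)$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. With $f_X(x)=m(x,X)F_x(X)$ we have
\begin{equation}\label{eqB}
\cB(F)=\|F\|^2+\E\langle f_X,g*f_X\rangle+\cD(F)\,.
\end{equation}

\begin{prop}\label{propCriterion}
Let $\phi$ be a finite-range, repulsive potential. Suppose there is $\gamma>0$ such that $\cB(F)\ge\gamma\|F\|^2$ for all activity functions $\bl\le\lam$ and all fields $F$. Then $\phi$ exhibits strong spatial mixing with activities bounded by $\lam$.
\end{prop}

This is a version of the principle, established in~\cite{GJMPPS}, that a uniform spectral gap implies strong spatial mixing. We give a direct proof in Appendix~\ref{secCriterion}.

\section{Strong spatial mixing}\label{secAll}

In this section $\kappa=1/\lspec>0$ and $Qf=\kappa f+g*f$. The operator $Q$ is positive semidefinite on $L^2(\R^d)$ with norm at most $q=\kappa+C_\phi$. In particular $\|Qf\|_2^2\le q\langle f,Qf\rangle$. Put $\cQ(F)=\E\langle f_X,Qf_X\rangle$.

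\begin{lemma}\label{lemLocal}
There is $c_0>0$ such that $c_0\|h\|_2\le\|\one_{B_r(z)}Qh\|_2$ for all $z\in\R^d$ and all $h\in L^2(B_r(z))$.
\end{lemma}
\begin{proof}
We may take $z=0$. The compression of $Q$ to $L^2(B_r)$ is $\kappa$ times the identity plus a compact operator. If the bottom of its spectrum were $0$, there would be a nonzero $h\in L^2(B_r)$ with $\int(\kappa+\widehat g)|\widehat h|^2=0$. Since $\kappa+\widehat g\ge0$ and $\widehat g(\xi)\to0$ at infinity, $\widehat h$ would vanish for all large $\xi$. This is impossible because $\widehat h$ is analytic.
\end{proof}

The next lemma shows that $\cQ$ and $\cD$ cannot both be small.

\begin{lemma}\label{lemHole}
There is $C=C(\phi)$ such that for all $\bl\le2/\kappa$ and all fields $F$,
\[
\E\|f_X\|_2^2\le\frac1{2\kappa}\|F\|^2+C\big(\cQ(F)+\cD(F)\big)\,.
\]
\end{lemma}
\begin{proof}
Write $\lam=2/\kappa$ and $g_z=g(\cdot-z)$, and let $L,\eta>0$ be chosen below. Set $N(x)=|X\cap B_{3r}(x)|$ and $a(x)=\int m(z)g(x-z)^2\,dz$. We cover $\R^d$ by the random sets
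\[
U_1=\{N>L\},\qquad U_2=\{a\le\eta\},\qquad U_3=\{N\le L,\ a>\eta\}\,.
\]

By~\eqref{eqGNZ} and the bound $F_x(X+z)^2\le2F_x^2+2(\nabla_zF_x)^2$,
\begin{align*}
\E\int m(x)F_x^2N(x)\,dx&=\E\iint_{\|z-x\|\le3r}m(z)m(x)(1-g(x-z))F_x(X+z)^2\,dz\,dx\\
&\le2\lam|B_{3r}|\,\|F\|^2+2\cD(F)\,.
\end{align*}
Hence
\begin{equation}\label{eqU1}
\E\int_{U_1}f_X^2\le\frac{2\lam}L\big(\lam|B_{3r}|\,\|F\|^2+\cD(F)\big)\,.
\end{equation}

Cauchy--Schwarz gives $(g*f_X)(x)^2\le a(x)\int_{B_r(x)}m(y)F_y^2\,dy$. Since $\kappa f_X=Qf_X-g*f_X$,
\begin{equation}\label{eqU2}
\E\int_{U_2}f_X^2\le\frac2{\kappa^2}\big(q\cQ(F)+\eta|B_r|\,\|F\|^2\big)\,.
\end{equation}

For $U_3$ we use the identity $g_zf_X=f_X-f_{X+z}+(1-g_z)m\nabla_zF$. Lemma~\ref{lemLocal} with $h=g_zf_X$ gives
\[
\frac{c_0^2}3\|g_zf_X\|_2^2\le\int_{B_r(z)}(Qf_X)^2+\int_{B_r(z)}(Qf_{X+z})^2+q^2\lam\int m(x)(1-g_z(x))(\nabla_zF_x)^2\,dx\,.
\]
Multiply by $m(z)\chi(z,X)$, where $\chi(z,X)=\one\{|X\cap B_{2r}(z)|\le L\}$, integrate over $z$ and take expectations. If $x\in U_3$ then $\chi(z,X)=1$ for all $z\in B_r(x)$. So the left side becomes at least $\frac13c_0^2\eta\,\E\int_{U_3}f_X^2$. By~\eqref{eqGNZ} the middle term on the right becomes
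\[
\E\int(Qf_X)(x)^2\sum_{z\in X\cap B_r(x)}\chi(z,X-z)\,dx\,.
\]
If some summand is nonzero then $|X\cap B_r(x)|\le L+1$, so the sum is always at most $L+1$. Therefore
\begin{equation}\label{eqU3}
\frac{c_0^2\eta}3\,\E\int_{U_3}f_X^2\le(\lam|B_r|+L+1)\,q\,\cQ(F)+q^2\lam\,\cD(F)\,.
\end{equation}
Choose $L$ large and $\eta$ small so that the coefficients of $\|F\|^2$ in~\eqref{eqU1} and~\eqref{eqU2} sum to at most $1/(2\kappa)$. The three bounds then give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAll}]
Let $1/\kappa\le\lam\le2/\kappa$ and $\bl\le\lam$. Put $S=\lam\|F\|^2-\E\|f_X\|_2^2$, which is nonnegative because $m\le\lam$. By~\eqref{eqB},
\[
\cB(F)=(1-\kappa\lam)\|F\|^2+\kappa S+\cQ(F)+\cD(F)\,.
\]
Lemma~\ref{lemHole} gives $\frac12\|F\|^2\le\kappa S+\kappa C(\cQ(F)+\cD(F))$. Thus $\cB(F)\ge(1-\kappa\lam+c)\|F\|^2$ with $c=1/(2\max\{1,\kappa C\})$. Now apply Proposition~\ref{propCriterion} with $\lam=(1+c/2)\lspec$.
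\end{proof}

\section{Hard spheres in high dimensions}\label{secHS}

Throughout this section $g=\one_{B_1}$ and $\lam=b^{d/2}/|B_1|$, where $1<b<3/2$ is fixed. Note that $m(x)=\bl(x)\one\{X\cap B_1(x)=\emptyset\}$.

\subsection{A Hardy inequality}

We first show that two sets of mass at least $1$ contain few close pairs.

\begin{lemma}\label{lemSparse}
There is a sequence $\eta_d\to0$, depending only on $b$, with the following property. If $0\le u,u'\le\lam$ have finite integrals that are at least $1$, then
\[
\iint u(y)u'(z)\one\{\|y-z\|^2<4/3\}\,dy\,dz\le\eta_d\int u\int u'\,.
\]
\end{lemma}
\begin{proof}
By the Riesz rearrangement inequality and the bathtub principle~\cite[Theorems 3.7 and 1.14]{LL}, the left side can only increase if we replace $u,u'$ by $\lam\one_{B_R},\lam\one_{B_{R'}}$ with the same integrals. Since the integrals are at least $1$, we have $R^2+R'^2\ge2/b>4/3$. For independent uniform points $y\in B_R$ and $z\in B_{R'}$, the ratio $\|y-z\|^2/(R^2+R'^2)$ tends to $1$ in probability, uniformly in $R$ and $R'$.
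\end{proof}

\begin{prop}\label{propHardy}
Let $\eps>0$. For $d$ sufficiently large, all $\bl\le\lam$ and all fields $F$,
\[
\E\langle|f_X|,g*|f_X|\rangle\le e^{\eps d}\big(\|F\|^2+\cD(F)\big)\,.
\]
\end{prop}
\begin{proof}
Set $K=e^{\eps d/2}$ and $k=1+\lceil1/\eps\rceil$, so that $K^{k-1}\ge b^{d/2}$. We write $C_k$ for constants depending only on $k$. For $\|x-y\|\le1$ define
\[
A_{x,y}=\{z\in B_1(x):\|z-y\|^2\ge4/3\},\qquad n_{x,y}=\int_{A_{x,y}}m(z)\,dz\,,
\]
and let
\[
n_x=\int_{B_1(x)}m(z)\,dz,\qquad W(y)=\int_{B_1(y)}m(x)\,n_{x,y}\one\{n_{x,y}\ge K/2\}\,dx\,.
\]

\emph{Step 1: a bound for each configuration.} Call an ordered pair $(x,y)$ with $\|x-y\|\le1$ \emph{outward} if $n_x>K$ and $n_{x,y}\ge n_x/2$. Given $x$, let $Y$ be the set of $y\in B_1(x)$ for which $(x,y)$ is not outward. We claim that $\int_Ym\le K$. This is clear if $n_x\le K$. If $n_x>K$, then for each $y\in Y$ more than half of the mass of $m\one_{B_1(x)}$ is at squared distance less than $4/3$ from $y$. Once $\eta_d<1/2$, Lemma~\ref{lemSparse} forces $\int_Ym<1$.

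By the claim and $|F_xF_y|\le(F_x^2+F_y^2)/2$, the pairs that are outward in neither order contribute at most $K\int mF^2$ to $\langle|f_X|,g*|f_X|\rangle$. For an outward pair we use
\[
|F_xF_y|\le\frac{F_x^2}{2n_x}+\frac{n_x}2F_y^2\le\frac{F_x^2}{2n_x}+n_{x,y}F_y^2\,.
\]
Counting both orders, we obtain
\begin{equation}\label{eqSchur}
\langle|f_X|,g*|f_X|\rangle\le\int m(y)\big(K+1+2W(y)\big)F_y^2\,dy\,.
\end{equation}

\emph{Step 2: inserting $k$ points.} Fix $x,y$ with $\|x-y\|\le1$, and write $A=A_{x,y}$ and $n=n_{x,y}$. Suppose that $n\ge K/2$. For $\bz\in A^k$ let $X_j=X+z_1+\dots+z_j$. Then
\[
F_y(X)^2\le(k+1)\Big(F_y(X_k)^2+\sum_{j=0}^{k-1}\big(\nabla_{z_{j+1}}F_y(X_j)\big)^2\Big)\,.
\]
We integrate this against $m(\bz,X)$ over $A^k$. By Lemma~\ref{lemSparse} the total mass is at least $(1-\binom k2\eta_d)n^k\ge n^k/2$. In the $j$th summand, integrating out $z_{j+2},\dots,z_k$ gives a factor of at most $n^{k-j-1}$. Writing $\Gamma(X)=\int_Am(z,X)(\nabla_zF_y(X))^2\,dz$ and using $n\ge K/2\ge1$, we get
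\begin{equation}\label{eqPath}
nF_y(X)^2\le C_kK^{1-k}\int_{A^k}m(\bz,X)F_y(X_k)^2\,d\bz+C_k\sum_{j=0}^{k-1}\int_{A^j}m(\bz,X)\Gamma(X_j)\,d\bz\,.
\end{equation}
For any $\Psi\ge0$, equation~\eqref{eqGNZ} gives
\[
\E\Big[\one\{X\cap B_1(x)=\emptyset\}\int_{A^j}m(\bz,X)\Psi(X_j)\,d\bz\Big]\le j!\,\E\Psi(X)\,,
\]
because a tuple contributing to the sum in~\eqref{eqGNZ} must list all of $X\cap B_1(x)$. Also $m(y,X_j)=m(y,X)$, as $A$ is disjoint from $B_1(y)$. Multiplying~\eqref{eqPath} by $m(x)m(y)$ and taking expectations, we find
\begin{equation}\label{eqOneEdge}
\E\big[m(x)m(y)\,n\one\{n\ge K/2\}F_y^2\big]\le C_k\lam\Big(K^{1-k}\,\E[m(y)F_y^2]+\E[m(y)\Gamma(X)]\Big)\,.
\end{equation}

\emph{Step 3: integrating over $x$ and $y$.} Integrate~\eqref{eqOneEdge} over $x\in B_1(y)$ and then over $y$. The first term on the right contributes at most $C_kb^{d/2}K^{1-k}\|F\|^2\le C_k\|F\|^2$. For the second term, fix $y,z$ with $\|y-z\|^2\ge4/3$. The points $x$ with $z\in A_{x,y}$ lie in $B_1(y)\cap B_1(z)$, which is contained in a ball of radius $\sqrt{2/3}$. Hence $\lam$ times their volume is at most $(2b/3)^{d/2}\le1$. Since $g(y-z)=0$, the second term contributes at most $C_k\cD(F)$. Thus
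\[
\E\int m(y)W(y)F_y^2\,dy\le C_k\big(\|F\|^2+\cD(F)\big)\,,
\]
and the proposition follows from~\eqref{eqSchur}.
\end{proof}

\subsection{The heat content of a nonnegative function}

Let $P_\sigma=e^{\sigma\Delta/2}$ be the heat semigroup, and define the decreasing function
\[
\Phi(\theta)=e^\theta\,\frac{1-\theta}{1+\theta}\,,\qquad 0\le\theta\le1\,.
\]

\begin{lemma}\label{lemHeat}
Let $f\ge0$ be bounded, with bounded support and $\|f\|_2>0$. Let $\sigma>0$ and
\[
\theta=\frac\sigma d\cdot\frac{\int\|\xi\|^2e^{-\sigma\|\xi\|^2/2}|\widehat f(\xi)|^2\,d\xi}{\int e^{-\sigma\|\xi\|^2/2}|\widehat f(\xi)|^2\,d\xi}\,.
\]
Then $\theta<1$ and $\langle f,P_\sigma f\rangle\le\Phi(\theta)^{d/2}\|f\|_2^2$.
\end{lemma}

For signed $f$, Jensen's inequality gives the same bound with $e^{-\theta}$ in place of $\Phi(\theta)$. As $\log\Phi(\theta)=-\theta-\frac23\theta^3-\cdots$, nonnegativity yields an exponential gain.

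\begin{proof}
After a dilation we may assume $\sigma=1$. Let $Z=\langle f,P_1f\rangle$. For $0<t<1$ put $V_t=\log P_{1-t}f$ and
\[
p_t=\frac{(P_tf)(P_{1-t}f)}Z,\qquad y(t)=\frac1d\int\|\nabla V_t\|^2p_t\,.
\]
Then $p_t=p_{1-t}$ is a probability density and $\nabla\log p_t=\nabla V_t+\nabla V_{1-t}$. Since $f$ has bounded support, $p_t$ has Gaussian decay, and $V_t$ and its derivatives grow at most polynomially, locally uniformly in $t$. This justifies the integrations by parts below.

By Plancherel's theorem,
\begin{equation}\label{eqEnergy}
\int\nabla V_t\cdot\nabla V_{1-t}\;p_t=\frac1Z\int\nabla P_{1-t}f\cdot\nabla P_tf=d\theta\,.
\end{equation}
It follows that $y(1/2)=\theta>0$ and, by Cauchy--Schwarz, that $y(t)y(1-t)\ge\theta^2$.

For smooth $h_t$ whose derivatives have polynomial growth, the heat equation gives
\[
\frac d{dt}\int h_tp_t=\int\big(\partial_th_t+\tfrac12\Delta h_t+\nabla V_t\cdot\nabla h_t\big)p_t\,.
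\]
Also $\partial_tV_t=-\frac12(\Delta V_t+\|\nabla V_t\|^2)$. Taking $h_t=V_t$ and then $h_t=\|\nabla V_t\|^2$, we obtain
\begin{equation}\label{eqDerivs}
\frac d{dt}\int V_tp_t=\frac d2\,y(t),\qquad y'(t)=\frac1d\int\|\nabla^2V_t\|_{\mathrm{HS}}^2\,p_t\,.
\end{equation}
Integration by parts and~\eqref{eqEnergy} give $\int(\Delta V_t)p_t=-d(y(t)+\theta)$. Since $\|\nabla^2V_t\|^2_{\mathrm{HS}}\ge(\Delta V_t)^2/d$, we deduce that $y'\ge(y+\theta)^2$. Hence for $0\le u<1/2$,
\[
\frac1{y(\frac12+u)+\theta}\le\frac1{2\theta}-u\,.
\]
This shows that $\theta\le1$ and $y(\frac12+u)\ge\theta\frac{1+2\theta u}{1-2\theta u}$. The function $y\mapsto y+\theta^2/y$ is increasing on $[\theta,\infty)$, so
\[
y(\tfrac12+u)+y(\tfrac12-u)\ge\theta\Big(\frac{1+2\theta u}{1-2\theta u}+\frac{1-2\theta u}{1+2\theta u}\Big)\,.
\]
Integrating over $u$ gives $\int_0^1y\ge\log\frac{1+\theta}{1-\theta}-\theta=-\log\Phi(\theta)$, which is infinite if $\theta=1$.

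On the other hand, for $0<t<1/2$, equation~\eqref{eqDerivs} and Jensen's inequality give
\[
\frac d2\int_t^{1-t}y=\int\log\Big(\frac{P_tf}{P_{1-t}f}\Big)p_t\le\log\frac{\|P_tf\|_2^2}Z\le\log\frac{\|f\|_2^2}Z\,.
\]
Letting $t\to0$ finishes the proof.
\end{proof}

\subsection{The negative part of the interaction}

\begin{prop}\label{propFourier}
Let $1<b<b_*$. There is $\delta>0$ such that for $d$ sufficiently large and every bounded real $f$ with bounded support,
\[
\langle f,g*f\rangle\ge-e^{-\delta d}\Big(\langle|f|,g*|f|\rangle+\frac1\lam\|f\|_2^2\Big)\,.
\]
\end{prop}
\begin{proof}
Let $\nu=d/2$ and $\tau=1-\log2$, so that $e^{-\tau}=2/e$ and $\Phi(\tau)=1/b_*$. Choose $\eta\in(0,1/4)$ so small that $t=(1-\eta)\tau$ satisfies
\begin{equation}\label{eqChoice}
\Phi\big((1-2\eta)t\big)<1/b\,.
\end{equation}
Write $s=\|\xi\|/\nu$. Then $\widehat g(\xi)=|B_1|\,\Omega(s)$, where
\[
\Omega(s)=\Gamma(\nu+1)\Big(\frac2{\nu s}\Big)^\nu J_\nu(\nu s)=\prod_{k\ge1}\Big(1-\frac{\nu^2s^2}{j_{\nu,k}^2}\Big)
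\]
and $j_{\nu,k}$ are the positive zeros of the Bessel function $J_\nu$. We use three standard facts~\cite[\S\S10.14, 10.19, 10.21]{DLMF}: $|J_\nu|\le1$, $j_{\nu,1}>\nu$, and $J_\nu(\nu)\sim c\nu^{-1/3}$ with $c>0$.

By Stirling's formula, $\Omega(1)\ge e^{-\tau\nu}$ for large $d$. The product formula shows that $\log\Omega$ is a concave function of $s^2$ on $[0,1]$. Therefore
\begin{equation}\label{eqLow}
\Omega(s)\ge e^{-\tau\nu s^2}\qquad(0\le s\le1)\,.
\end{equation}
Stirling's formula also gives $|\Omega(s)|\le d\,e^{-\tau\nu}s^{-\nu}$ for large $d$. On $[1,3/2]$ we have $\log s\ge\tau(s^2-1)\ge t(s^2-1)$, by concavity and a check at the endpoints. For $s\ge3/2$ we have $e^{-\tau}/s<1/2$. Hence
\begin{equation}\label{eqHigh}
|\Omega(s)|\le d\big(e^{-(\tau-t)\nu}e^{-t\nu s^2}+2^{-\nu}\big)\qquad(s\ge1)\,.
\end{equation}

Normalize $\|f\|_2=1$, and let $\pi$ be the probability measure $(2\pi)^{-d}\big|\widehat{|f|}(\xi)\big|^2d\xi$. With $\sigma=2t/\nu$, set
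\[
T=\langle|f|,P_\sigma|f|\rangle=\int e^{-t\nu s^2}d\pi,\qquad M=\frac{\langle|f|,g*|f|\rangle}{|B_1|},\qquad H=d\big(e^{-(\tau-t)\nu}T+2^{-\nu}\big)\,.
\]
The heat kernel is positive, so $\langle f,P_\sigma f\rangle\le T$. Applying~\eqref{eqLow} and~\eqref{eqHigh} first to $f$ and then to $|f|$ gives
\begin{equation}\label{eqTwo}
\frac{\langle f,g*f\rangle}{|B_1|}\ge-H\qquad\text{and}\qquad\int_{s\le1}e^{-\tau\nu s^2}d\pi\le M+H\,.
\end{equation}
It is therefore enough to prove $H\le e^{-\delta d}(M+b^{-\nu})$.

Let $\bar s^2$ be the mean of $s^2$ under the probability measure $T^{-1}e^{-t\nu s^2}d\pi$. In Lemma~\ref{lemHeat} applied to $|f|$ we have $\theta=t\bar s^2$.

Suppose first that $\bar s^2\ge1-2\eta$. Then $T\le\Phi((1-2\eta)t)^\nu$. By~\eqref{eqChoice} and $b<2$, we get $H\le e^{-\delta d}b^{-\nu}$ for small $\delta$ and large $d$.

Suppose instead that $\bar s^2<1-2\eta$. By Markov's inequality, the same probability measure gives mass at least $\eta$ to $\{s^2\le1-\eta\}$. Using~\eqref{eqTwo},
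\[
\eta T\le\int_{s^2\le1-\eta}e^{-t\nu s^2}d\pi\le e^{(\tau-t)(1-\eta)\nu}(M+H)\,.
\]
It follows that $H\le d\eta^{-1}e^{-(\tau-t)\eta\nu}(M+H)+d\,2^{-\nu}$. For large $d$ the coefficient of $H$ on the right is below $1/2$, and rearranging gives the required bound for small $\delta$.
\end{proof}

The two propositions combine as follows.

\begin{proof}[Proof of Theorem~\ref{thmHS}]
Take $\delta$ from Proposition~\ref{propFourier} and apply Proposition~\ref{propHardy} with $\eps=\delta/2$. This is allowed because $b_*<3/2$. Since $\E\|f_X\|_2^2\le\lam\|F\|^2$, equation~\eqref{eqB} gives
\[
\cB(F)\ge\|F\|^2+\cD(F)-e^{-\delta d/2}\big(\|F\|^2+\cD(F)\big)-e^{-\delta d}\|F\|^2\ge\tfrac12\|F\|^2
\]
for large $d$ and all $\bl\le\lam$. Proposition~\ref{propCriterion} now applies.
\end{proof}

\section{Failure of strong spatial mixing}\label{secFail}

\subsection{The construction}

Fix $b>2$ and let $\lam=b^{d/2}/|B_1|$. Choose $h\in(0,1/2)$ so small that $a^2=\frac12-\frac34h^2$ exceeds $1/b$. Write $\R^d=\R^{d-3}\times\R^3$ and let
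\[
A=\{x\in\R^{d-3}:a^2-h^2/100\le\|x\|^2\le a^2\}\,.
\]
For a \emph{site} $i\in\Z^2$ and a \emph{sign} $\sigma\in\{\pm1\}$, the \emph{cell} $C(i,\sigma)$ is the product of $A$ with the ball of radius $h/100$ in $\R^3$ centered at $(hi_1,hi_2,\sigma(-1)^{i_1+i_2}h/2)$. Reflection in the last coordinate exchanges the two signs. Since $a^2b>1$, we have $\lam|C(i,\sigma)|\to\infty$ as $d\to\infty$.

Two points \emph{conflict} if their distance is at most $1$. Distances between sites are measured in $\ell^\infty$, and \emph{adjacent} means nearest neighbor. Points at sites more than $\ell=\lceil2/h\rceil$ apart never conflict. Call a pair of points \emph{regular} if their components $x,x'\in A$ satisfy $\big|\|x-x'\|^2-2a^2\big|\le h^2/4$. An irregular pair has $|x\cdot x'|>h^2/10$. So for each $x$, the fraction of $x'\in A$ forming an irregular pair with $x$ is at most some $p_d\to0$.

If two points are at the same site, or at adjacent sites with opposite signs, then their $\R^3$ components are at squared distance at most $1.1h^2$. In all other cases this squared distance is at least $1.9h^2$. As $2a^2=1-1.5h^2$, we conclude that
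\begin{equation}\label{eqRule}
\parbox{0.8\textwidth}{a regular pair conflicts if and only if its points are at the same site, or at adjacent sites with opposite signs.}
\end{equation}

Let $z$ be a large absolute constant and $S_n=\{-n,\dots,n\}^2$. Define $\bl_n^+$ to be constant with mass $z$ on each cell $C(i,\sigma)$ with $i\in S_n$, except that cells with $\|i\|_\infty=n$ and $\sigma=-1$ are omitted. Elsewhere $\bl_n^+=0$. Let $\bl_n^-$ be its reflection. For large $d$, both are bounded by $\lam$.

\subsection{A Peierls estimate}

Let $X\sim\mu_{\bl_n^+}$. Call a site \emph{defective} if one of its points forms an irregular pair with another point at a site within distance $\ell$. A site of $S_n$ is \emph{bad} if it is empty or within distance $\ell$ of a defective site. All other sites are \emph{good}. By~\eqref{eqRule}, a good site in $S_n$ has exactly one point, whose sign we assign to the site. Sites outside $S_n$ get the sign $+1$. Again by~\eqref{eqRule}, adjacent good sites have the same sign.

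A \emph{contour} is a $*$-connected component of the set of bad sites, where $*$-adjacent means at distance $1$. The sites of $S_n$ within distance $\ell$ of a defective site form a rectangle of bad sites. Any contour that meets such a rectangle contains it.

\begin{lemma}\label{lemPeierls}
For $d$ sufficiently large in terms of $b$, $h$ and $z$, every $*$-connected set $\Gamma\subseteq S_n$ is a contour with probability at most $(64/z)^{|\Gamma|}$.
\end{lemma}
\begin{proof}
The \emph{weight} of a set of configurations is its measure under $\sum_k\frac1{k!}(\bl_n^+(x)\,dx)^{\otimes k}$. The partition function $Z$ is the weight of the configurations without conflicts. Suppose $\Gamma$ is a contour of $X$. Let $X_{\mathrm{in}}$ consist of the points at sites of $\Gamma$, and $X_{\mathrm{out}}$ of the others.

We first bound the weight of the possible $X_{\mathrm{in}}$. Choose a maximal set $J$ of defective sites of $\Gamma$ at mutual distances greater than $2\ell$. The boxes of radius $\ell$ about the sites of $J$ are disjoint, and each contains an irregular pair of $X_{\mathrm{in}}$. Every occupied site of $\Gamma$ is within distance $3\ell$ of $J$. So for a given $J$ the weight is at most
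\[
\Big(e^{2z(6\ell+1)^2}\big(2z(2\ell+1)^2\big)^2p_d\Big)^{|J|}\le1
\]
for large $d$. Summing over $J$, the possible $X_{\mathrm{in}}$ have weight at most $2^{|\Gamma|}$.

Next we modify $X_{\mathrm{out}}$. Let $U$ be a nearest-neighbor component of $\Z^2\setminus\Gamma$. The sites of $U$ that are $*$-adjacent to $\Gamma$ are good, and they form a nearest-neighbor connected set~\cite{Timar}. They therefore have a common sign $\sigma_U$. Let $\sigma_\infty$ be the sign of the infinite component. There are at most $4|\Gamma|$ components, so there are at most $16^{|\Gamma|}$ patterns $(\sigma_U)$. Fix one, and reflect all points in the components with $\sigma_U\ne\sigma_\infty$. These components contain no site with $\|i\|_\infty\ge n$, so the map is injective and preserves weight.

The reflection creates no conflict. Indeed, consider points in different components at sites within distance $\ell$. If they formed an irregular pair, a rectangle of bad sites would contain both sites. This rectangle would have to meet $\Gamma$, and so it would lie in $\Gamma$, which is absurd. The pair is thus regular, and its sites are not adjacent, so~\eqref{eqRule} applies.

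Finally, add one point of sign $\sigma_\infty$ at each site of $\Gamma$ in turn, choosing it to form regular pairs with all points at sites within distance $\ell$. This sign is allowed, because $\sigma_\infty=+1$ if $\Gamma$ contains a site with $\|i\|_\infty=n$. A site outside $\Gamma$ and within distance $\ell$ of it is not defective, so it has at most one point. The choices at each step therefore have weight at least $z(1-(2\ell+1)^2p_d)\ge z/2$. All sites outside $\Gamma$ and adjacent to it now have sign $\sigma_\infty$, so by~\eqref{eqRule} there are no conflicts.

Hence, for each pattern, the possible $X_{\mathrm{out}}$ have weight at most $(2/z)^{|\Gamma|}Z$. Multiplying by $2^{|\Gamma|}16^{|\Gamma|}$ and dividing by $Z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFail}]
If no contour contains or surrounds the origin, then a nearest-neighbor path of good sites joins the origin to the complement of $S_n$. In that case the origin is good and has sign $+1$. The number of $*$-connected sets of size $k$ that contain or surround the origin is at most $C^k$ for an absolute constant $C$.

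Take $z$ large, and let $\Lam=C(0,+1)\cup C(0,-1)$. By Lemma~\ref{lemPeierls}, the event that $X\cap\Lam$ is a single point of sign $+1$ has probability at least $3/4$ under $\mu_{\bl_n^+}$. By reflection it has probability at most $1/4$ under $\mu_{\bl_n^-}$. So $\|\mu_{\bl_n^+}-\mu_{\bl_n^-}\|_\Lam\ge1/2$ for every $n$, while $\dist(\Lam,\supp(\bl_n^+-\bl_n^-))\to\infty$.
\end{proof}

\appendix
\section{Coercivity implies strong spatial mixing}\label{secCriterion}

We represent a covariance through a resolvent, following Helffer and Sj\"ostrand~\cite{HS}, and estimate it with exponential weights, following Combes and Thomas~\cite{CoTh}. The birth--death dynamics for $\mu_{\bl}$ has generator
\[
Lu(X)=\int m(x)\nabla_xu\,dx+\sum_{x\in X}\big(u(X-x)-u(X)\big)\,.
\]
For bounded $u$ and $h$, equation~\eqref{eqGNZ} gives
\begin{equation}\label{eqDirichlet}
-\E[h\,Lu]=(\nabla h,\nabla u)\,.
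\end{equation}
The next lemma is the Bochner identity of~\cite{KL,BCDP,KKO}, stated at a fixed point $x$.

\begin{lemma}\label{lemBochner}
Let $u$ be bounded and $F=\nabla u$. For every field $G$ and every $x$,
\begin{multline*}
-\E[m(x)G_x\nabla_xLu]=\E[m(x)F_xG_x]+\E\int m(x)m(y)g(x-y)G_xF_y\,dy\\
+\E\int m(x)m(y)(1-g(x-y))\nabla_yF_x\nabla_yG_x\,dy\,.
\end{multline*}
In particular $(-\nabla Lu,G)=\cB(F,G)$.
\end{lemma}
\begin{proof}
Let $L^x$ be the generator for the activity function $\bl(\cdot)(1-g(x-\cdot))$. Since $m(y,X+x)=m(y,X)(1-g(x-y))$, subtracting $Lu(X)$ from $Lu(X+x)$ gives
\[
-\nabla_xLu=F_x+\int m(y)g(x-y)F_y\,dy-L^xF_x\,.
\]
The measure $m(x,X)\mu_{\bl}(dX)$ is a multiple of the Gibbs measure for this new activity function. Multiply by $m(x)G_x$, take expectations, and apply~\eqref{eqDirichlet} to $L^x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCriterion}]
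Below, $C$ denotes constants that depend only on $\phi$, $\lam$ and $\gamma$. Let $\bl,\bl'\le\lam$ and $D=\supp(\bl-\bl')$. Under either measure the expected number of points in $\Lam$ is at most $\lam|\Lam|$, so $\|\mu_{\bl}-\mu_{\bl'}\|_\Lam\le2\lam|\Lam|$. We may therefore assume $\dist(\Lam,D)>r$.

Let $h$ be the indicator of an event determined by $X\cap\Lam$, so that $|\nabla_xh|\le\one_\Lam(x)$. Let $\E_s$ denote expectation for the activity function $(1-s)\bl+s\bl'$. Differentiating the series that defines $\E_sh$, and using $D\cap\Lam=\emptyset$, gives
\[
\frac d{ds}\E_sh=\Cov_s(h,k),\qquad k(X)=\int(\bl'-\bl)(x)\prod_{y\in X}(1-g(x-y))\,dx\,.
\]
The function $k$ is bounded, and $|\nabla_yk|\le\lam C_\phi\one\{\dist(y,D)\le r\}$. We now fix $s$ and drop it from the notation.

For $\epsilon>0$ let $u=(\epsilon-L)^{-1}k$ be the resolvent of the birth--death process applied to $k$. It is bounded and satisfies $\epsilon u-Lu=k$ pointwise. The process has stationary law $\mu$, the Gibbs measure at parameter $s$, and it returns to the empty configuration in finite expected time. Hence $\epsilon u\to\E k$ boundedly as $\epsilon\to0$. With $F=\nabla u$ and $a(x)=\E[m(x)F_x^2]$, equation~\eqref{eqDirichlet} gives
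\begin{equation}\label{eqCov}
|\Cov(h,k)|=\lim_{\epsilon\to0}|(\nabla h,F)|\le\limsup_{\epsilon\to0}\int_\Lam\sqrt{\lam\,a(x)}\,dx\,.
\end{equation}

Fix $x_0\in\Lam$ and let $w(x)=e^{-\beta\|x-x_0\|}$, where $\beta>0$ satisfies $(e^{\beta r}-1)\lam C_\phi\le\gamma/2$. By Lemma~\ref{lemBochner},
\[
\epsilon\|wF\|^2+\cB(F,w^2F)=(w\nabla k,wF)\,.
\]
The quantities $\cB(F,w^2F)$ and $\cB(wF)$ differ only in the interaction term, by a factor $w(y)/w(x)$ in the integrand. On the support of $g(x-y)$ this factor is within $e^{\beta r}-1$ of $1$. Therefore
\[
\cB(F,w^2F)\ge\cB(wF)-(e^{\beta r}-1)\lam C_\phi\|wF\|^2\ge\frac\gamma2\|wF\|^2\,,
\]
and so
\[
\|wF\|^2\le\frac4{\gamma^2}\|w\nabla k\|^2\le Ce^{-\beta\dist(x_0,D)}\,.
\]

Now apply Lemma~\ref{lemBochner} at $x=x_0$ with $G=F$. Since $\nabla_{x_0}k=0$, the left side equals $-\epsilon a(x_0)\le0$, and the last term on the right is nonnegative. By Cauchy--Schwarz,
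\[
a(x_0)\le\E\int m(x_0)m(y)g(x_0-y)|F_{x_0}F_y|\,dy\le\sqrt{a(x_0)}\,\Big(\lam^2C_\phi\int_{B_r(x_0)}a(y)\,dy\Big)^{1/2}.
\]
Thus $a(x_0)\le\lam^2C_\phi e^{2\beta r}\|wF\|^2\le Ce^{-\beta\dist(\Lam,D)}$, uniformly in $\epsilon$ and $s$. Substituting into~\eqref{eqCov} and integrating over $s\in[0,1]$ gives
\[
\|\mu_{\bl}-\mu_{\bl'}\|_\Lam\le C|\Lam|e^{-\beta\dist(\Lam,D)/2}\,.\qedhere
\]
\end{proof}

\end{document}
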